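\documentclass[11pt]{article}
\usepackage{fullpage}
\usepackage{amsmath,amsthm,amssymb}

\newcommand{\C}{\mathbb{C}}
\newcommand{\D}{\mathbb{D}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\B}{\mathbb{B}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\fz}{\mathfrak{z}}
\newcommand{\fock}{\mathbb{H}^2_d}
\newcommand{\mult}{\mathbb{H}^\infty_d}
\newcommand{\A}{\mathcal{A}_d}
\newcommand{\mc}{\mathcal}
\newcommand{\ov}{\overline}
\newcommand{\la}{\lambda}
\newcommand{\om}{\omega}
\newcommand{\eps}{\varepsilon}
\newcommand{\fs}{\sigma_{\mathbb{N}}}
\newcommand{\ip}[2]{\langle #1 , #2 \rangle}
\DeclareMathOperator{\dist}{dist}

\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem*{thm*}{Theorem}
\newtheorem{thmA}{Theorem}
\renewcommand{\thethmA}{\Alph{thmA}}
\theoremstyle{definition}
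\newtheorem{defn}[thm]{Definition}
\newtheorem{eg}[thm]{Example}

\title{Frostman's theorem and spectra of multipliers\\ in the full Fock space}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Almost every M\"obius transform of an inner function in the unit disk is a Blaschke product, and so the Blaschke products are norm dense in the inner functions. The spectrum of a bounded analytic function is the closure of its range.

We determine what becomes of these facts for arbitrary multipliers of the full Fock space over $\C^d$, $d \geq 2$. We prove that every non-commutative (NC) inner function is a norm limit of NC Blaschke functions, although there are NC inner functions none of whose M\"obius transforms is Blaschke. We also characterize the spectra of multipliers. The eigenvalues of a non-constant multiplier at matrix points fill a bounded domain, whose closure can be that of any bounded domain, and the spectrum can be any continuum containing this closure. Every possibility occurs in the NC disk algebra. In particular, the spectrum and the spectral radius are discontinuous on that algebra.
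\end{abstract}

\section{Introduction}

Let $\theta$ be a non-constant inner function in the unit disk $\D$, and let $\mu_w(\zeta) := (\zeta - w)(1-\ov{w}\zeta)^{-1}$ for $w \in \D$. Frostman's theorem says that $\mu_w(\theta)$ is a Blaschke product for all $w$ outside a set of logarithmic capacity zero \cite{Frostman,Garnett}. Letting $w \to 0$, one sees that every inner function is a uniform limit of Blaschke products. A Blaschke product is called \emph{indestructible} if there are no exceptional $w$ at all. Frostman's theorem is one way in which the values of a function inside the disk control the multiplication operator that it defines on the Hardy space $H^2$. A more elementary one is that the spectrum of multiplication by $f \in H^\infty$ is the closure of $f(\D)$.

In several non-commuting variables $\fz_1, \dots, \fz_d$, the role of $H^2$ is played by the full Fock space $\fock$. This is the Hilbert space of power series $\sum \hat f_\alpha \fz^\alpha$, indexed by words $\alpha$ in the letters $1, \dots, d$, in which the monomials form an orthonormal basis. \emph{We assume throughout that $2 \leq d < \infty$.} Let $L_j$ and $R_j$ denote left and right multiplication by $\fz_j$. The bounded left multipliers form the algebra $\mult$, and the norm closure of the polynomials in $\mult$ is the \emph{NC disk algebra} $\A$. Elements of $\fock$ can be evaluated at any strict row contraction, that is, any tuple $Z = (Z_1, \dots, Z_d)$ with $\|Z\|^2 := \| \sum Z_j Z_j^* \| < 1$. We write $\B^d_\N$ for the set of such tuples of matrices, of all sizes, and $\B^d_{\aleph_0}$ when tuples of operators on a separable Hilbert space are included.

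A multiplier is \emph{inner} if it is an isometry. Inner-outer factorization in this setting is due to Popescu, Arias--Popescu and Davidson--Pitts \cite{Pop-multi,AP,DP}. Jury, Martin and Shamovich \cite{NC-BSO} showed that every NC inner function is the product of an NC \emph{Blaschke} function, whose range is determined by its zeroes in $\B^d_{\aleph_0}$, and an NC \emph{singular} function, which has no zeroes there. They asked whether Frostman's theorem has an analogue for this factorization. They proved that inner functions in $\A$ are Blaschke, and in \cite{NC-rat} they showed that the inner factor of a rational function in $\fock$ is again rational, and hence lies in $\A$. These functions cannot approximate in norm anything outside of $\A$. Our first main result is that the approximation theorem nevertheless holds in full.

\begin{thmA} \label{thmA}
Every NC inner function is a norm limit of NC Blaschke functions. More precisely, the set of non-constant NC inner functions has a norm dense $G_\delta$ subset consisting of functions $\theta$ such that $\mu_w(\theta)$ is Blaschke for every $w \in \D$.
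\end{thmA}

As a consequence, the unit ball of $\mult$ is the norm closed convex hull of the NC Blaschke functions (Corollary \ref{marshall}). This is the NC version of Marshall's theorem \cite{Marshall}. Theorem \ref{thmA} cannot be proved by Frostman's method, since the statement about M\"obius transforms can fail for every value of the parameter.

\begin{thmA} \label{thmB}
For every $\eps > 0$ there is an NC inner function $\theta$ such that $\mu_w(\theta)$ is not Blaschke for any $w \in \D$, and is singular whenever $\eps < |w| < 1$.
\end{thmA}

We next turn to spectra. Write $\sigma(f)$ for the spectrum of $f \in \mult$ as an operator on $\fock$. Following \cite{NC-rat}, the \emph{finite spectrum} of $f$ is
$$ \fs(f) := \ov{\Omega(f)}; \qquad \Omega(f) := \bigcup_{Z \in \B^d_\N} \sigma(f(Z)). $$
Davidson and Pitts showed that $\sigma(f)$ is connected, and is not a single point unless $f$ is constant \cite[Theorem 1.7, Corollary 1.8]{DP}. The spectral results of \cite{NC-rat} are that $\sigma(f) = \fs(f)$ when $f$ is rational, and that a rational multiplier is a point of continuity of the spectrum. For general multipliers we obtain a complete description.

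\begin{thmA} \label{thmC}
Let $E, K \subset \C$ be compact sets. The following are equivalent.
\begin{enumerate}
\item[(i)] There is a non-constant $f \in \mult$ with $\fs(f) = E$ and $\sigma(f) = K$.
\item[(ii)] There is a non-constant $f \in \A$ with $\fs(f) = E$ and $\sigma(f) = K$.
\item[(iii)] $E$ is the closure of a non-empty connected open set $U$, and $K$ is connected and contains $E$.
\end{enumerate}
Given $U$ as in (iii), one can choose $f$ in (ii) so that $\sigma(f(Z)) \subset U$ for every $Z \in \B^d_{\aleph_0}$.
\end{thmA}

Thus the spectra of non-constant multipliers are exactly the plane continua with non-empty interior. Neither of the two spectral results of \cite{NC-rat} extends to the NC disk algebra, and the first is not restored by allowing operator points (Corollary \ref{discont}).

Since \cite{NC-rat}, questions about spectra and cyclicity of polynomials and rational functions have been pursued on other operator balls \cite{SSS,ST} and for free circular operators \cite{Miyagawa}. Ideals of functions analytic in the open row ball are studied in \cite{AMS}. We know of no earlier answer to the questions above for general multipliers.

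Theorem \ref{thmA} is proved in Section \ref{sec:approx}. We perturb $\theta$ in the direction of a random inner polynomial of high degree. On a ball of radius close to one, this polynomial behaves like a new variable that is free from $\theta$. Theorem \ref{thmB} is proved by an explicit construction in Section \ref{sec:example}. The main tool for Theorem \ref{thmC} is developed in Section \ref{sec:deform}: the value of $f \in \A$ at suitable boundary points can be moved along any path of matrices, with control of the resolvent of $f$ that does not depend on the size of the matrices. In Section \ref{sec:spectra} we apply this to nilpotent matrices that are almost normal, in the spirit of Kahan \cite{Kahan} and Herrero \cite{Herrero}.

\section{Preliminaries}

\subsection{Multipliers and their dilations}

We identify $f \in \mult$ with the operator $f(L)$. Thus $f^*$ is its adjoint and $\|f\|$ is its operator norm, while $\|\cdot\|_2$ is the norm of $\fock$. Inner products are linear in the second variable. For a power series $f$, we write $f^{[m]}$ for its homogeneous part of degree $m$, $f(0)$ for its constant term, and $f_r := \sum_m r^m f^{[m]}$. The space of polynomials of degree at most $n$ is $\mc P_n$. If $p,q$ are homogeneous of degrees $m \leq n$, then $L_i^*L_j = \delta_{ij}I$ shows that $p^*q$ is again a homogeneous multiplier:
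\begin{equation} \label{homog}
p^* q = \sum_{|\beta| = n-m} \ip{p \fz^\beta}{q} L^\beta .
\end{equation}
In particular $\|p\| = \|p\|_2$. We use the following standard facts \cite{Pop-vN,Pop-multi,Pop-holo,DP}.

Evaluation at a row contraction is a unital contractive homomorphism of $\A$. For $0 \leq r<1$, the map $f \mapsto f_r = f(rL)$ is a unital contractive homomorphism from $\mult$ into $\A$, and $f_r \to f$ in norm as $r \uparrow 1$ if $f \in \A$. The algebra $\mult$ is the commutant of the right shifts, so it contains the inverse of each of its elements that is invertible as an operator. The same is then true of $\A$, because $(f^{-1})_r = (f_r)^{-1} \to f^{-1}$.

If $\mc M \subseteq \fock$ is a closed subspace invariant under the right shifts, and $\mc W := \mc M \ominus \sum_j R_j \mc M$ is its \emph{wandering subspace}, then $\mc M = \bigoplus_\alpha \mc W \fz^\alpha$. Hence every unit vector $\phi \in \mc W$ is inner, and
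\begin{equation} \label{wander}
\phi^* R_j \xi = R_j \phi^* \xi; \qquad \xi \in \mc M .
\end{equation}

For a Hilbert space operator $T$, put $\kappa(\la, T) := \|(\la - T)^{-1}\|^{-1}$, with the value $0$ on $\sigma(T)$. This is the smaller of the lower bounds of $\la - T$ and $(\la - T)^*$, so it is $1$-Lipschitz in $\la$ and in $T$. On a direct sum it is the minimum of its values on the summands. By the facts above,
\begin{equation} \label{kappa}
\kappa(\la, f(Z)) \geq \kappa(\la, f); \qquad f \in \A, \quad \|Z\| \leq 1 .
\end{equation}

\subsection{Blaschke and singular inner functions}

\begin{defn}[{\cite[Definition 3.6]{NC-BSO}}]
An NC inner function $\theta$ is \emph{singular} if $\theta(Z)$ is invertible for every $Z \in \B^d_{\aleph_0}$. It is \emph{Blaschke} if $\theta \fock$ contains every $g \in \fock$ with the property that $v^* g(Z) = 0$ whenever $Z \in \B^d_{\aleph_0}$ and $v$ is a vector with $v^* \theta(Z) = 0$.
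\end{defn}

\begin{thm*}[{\cite[Theorem 5.10]{NC-BSO}}]
Every NC inner function is a product $BS$ of a Blaschke inner function $B \in \mult$ and a singular inner function $S \in \mult$.
\end{thm*}

Unimodular constants are Blaschke. For any contraction $V$ and $w \in \D$,
\begin{equation} \label{mobius}
(V-w)^*(V-w) = (I - \ov w V)^*(I - \ov w V) - (1-|w|^2)(I - V^*V).
\end{equation}
Hence $\mu_w(V)$ is a contraction, and $\mu_w(\theta)$ is inner whenever $\theta$ is.

\begin{lemma} \label{notB}
Let $\theta$ be a non-constant NC inner function and let $w \in \D$. Suppose that $p$ is a power series such that $p_r \in \fock$ for all $r<1$, $p \notin \fock$, and $(\theta - w)p \in \fock$. Then $\mu_w(\theta)$ is not Blaschke.
\end{lemma}

\begin{proof}
Let $\psi := \mu_w(\theta)$. Then $g := \psi p = (1 - \ov w \theta)^{-1}(\theta - w)p$ belongs to $\fock$. Since $\|p^{[m]}(Z)\| \leq \|Z\|^m \|p^{[m]}\|_2$, the homogeneous expansion of $p$ converges absolutely at every $Z \in \B^d_{\aleph_0}$, and $g(Z) = \psi(Z)p(Z)$. So $v^*\psi(Z) = 0$ implies $v^*g(Z) = 0$. But $g \notin \psi \fock$, because $p \notin \fock$ and the ring of power series has no zero divisors.
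\end{proof}

\section{Approximation by NC Blaschke functions} \label{sec:approx}

Let $\mc I_0$ be the set of NC inner functions with $\theta(0) = 0$. It is complete in the operator norm. For $0<t<1$, let $\mc G_t$ be the set of those $\theta \in \mc I_0$ for which there exist $r<1$ and $c>0$ with
\begin{equation} \label{Gt}
\| (\theta_r - w) p \|_2 \geq t \, |p(0)| + c \, \|p\|_2 ; \qquad p \in \fock, \quad |w| \leq t .
\end{equation}
These sets decrease as $t$ increases. They are open in $\mc I_0$, since $\theta \mapsto \theta_r$ is contractive. In view of Szeg\H{o}'s theorem, the next lemma corresponds to the classical test for Blaschke products in terms of the means of $\log|\theta_r|$.

\begin{lemma} \label{test}
If $\theta \in \mc G_t$ for every $t<1$, then $\mu_w(\theta)$ is Blaschke for every $w \in \D$.
\end{lemma}

\begin{proof}
Factor $\mu_w(\theta) = BS$, so that $\theta - w = BS(1 - \ov w \theta)$. Let $|w| < t < 1$ and take $r$ as in (\ref{Gt}). Since $S$ is singular, $S_r = S(rL)$ is invertible. The vector $p := (I - \ov w \theta_r)^{-1} S_r^{-1} 1$ satisfies $p(0) = S(0)^{-1}$ and $(\theta_r - w)p = B_r 1$. Hence $1 \geq t/|S(0)|$. Letting $t \uparrow 1$ gives $|S(0)| = 1 = \|S\|_2$, so $S$ is constant.
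\end{proof}

It remains to show that each $\mc G_t$ is dense. We first construct the direction of the perturbation. This is the step that requires $d \geq 2$.

\begin{lemma} \label{fresh}
Let $\theta \in \mc I_0$. For $n \geq 3$ put $r = r_n := 1 - n^{-2}$. There are inner polynomials $\phi = \phi_n$, with $\phi(0) = 0$, such that $Q := \phi^* \theta$ belongs to $\mult$ and the following limits hold in operator norm as $n \to \infty$:
\begin{enumerate}
\item[(i)] $\phi_r - \phi \to 0$, \ $Q_r \to 0$ \ and \ $\phi^* \theta_r \to 0$;
\item[(ii)] $(I - \theta_r^* \theta_r) \theta_r^k \phi \to 0$ for each $k \geq 0$.
\end{enumerate}
\end{lemma}

\begin{proof}
The subspace $\mc M := \theta \fock + \mc P_{n-1}^\perp$ is closed and invariant under the right shifts. Its orthogonal complement is the kernel of $\theta^*$ on $\mc P_{n-1}$. Since $\theta(0) = 0$, the operator $\theta^*$ maps $\mc P_{n-1}$ into $\mc P_{n-2}$, so $\mc M$ has finite codimension $\nu \geq d^{n-1}$. The space $\sum_j R_j \mc M$ has codimension $1 + d\nu$ and contains $\mc P_n^\perp$. Therefore the wandering subspace $\mc W$ of $\mc M$ lies in $\mc P_n$ and has dimension $1 + (d-1)\nu > d^{n-1}$. As $\dim \mc P_{n-3} \leq d^{n-2}$, the space
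$$ \mc E := \mc W \cap \mc P_{n-3}^\perp $$
has dimension at least $d^{n-2}$.

Every unit vector $\phi \in \mc E$ is inner, and involves only the degrees $n-2$, $n-1$ and $n$. In the rest of the proof $j$ ranges over these three values. In particular $\|\phi_r - \phi\| \leq 3(1 - r^n) \leq 3/n$. By (\ref{wander}), $Q = \phi^*\theta$ commutes with the right shifts, so $Q \in \mult$.

Now choose $\phi$ uniformly at random in the unit sphere of $\mc E$. Then $\E |\ip{\phi}{\xi}|^2 \leq d^{2-n} \|\xi\|_2^2$ for every fixed $\xi \in \fock$. We claim that, for a fixed homogeneous polynomial $p$ of degree $m$,
\begin{equation} \label{random}
\E \, \| (\phi^{[j]})^* p \| \leq d^{\,1 - \min(m,n)/2} \, \|p\| .
\end{equation}
If $m \leq j$, then (\ref{homog}) gives $\|(\phi^{[j]})^*p\|^2 = \sum_{|\beta| = j-m} |\ip{p\fz^\beta}{\phi}|^2$, which has mean at most $d^{2-m}\|p\|^2$. If $m > j$, write $p = \sum_{|\beta| = m-j} p_\beta \fz^\beta$ with $p_\beta$ homogeneous of degree $j$. Then $\|(\phi^{[j]})^*p\|^2 = \sum_\beta |\ip{\phi}{p_\beta}|^2$, which has mean at most $d^{2-n}\|p\|^2$. This proves (\ref{random}).

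The operator $X_{j,m} := (\phi^{[j]})^* \theta^{[m]}$ changes degrees by $m-j$, and $Q = \sum_{j,m} X_{j,m}$ on polynomials. A multiplier does not lower degrees, so $\sum_{m<j} X_{j,m} = 0$. It follows that
$$ Q_r = \sum_{m \geq j} r^{m-j} X_{j,m}, \qquad \phi^*\theta_r = \sum_{m \geq j} r^m X_{j,m} + \sum_{m<j} (r^m - 1) X_{j,m}, $$
where all sums are over both $j$ and $m$. By (\ref{random}), the norm of each of the two sums over $m \geq j$ has mean at most $3 n^2 d^{\,2 - n/2}$. The norm of the last sum has mean at most $(3d/n) \sum_m d^{-m/2}$. Thus $\E\|Q_r\|$ and $\E\|\phi^*\theta_r\|$ tend to $0$.

Next fix $k$ and let $g := \theta^k$, which is inner. We have
$$ g_r^* g_r = \|g_r\|_2^2 \, I + \sum_{l \geq 1} (q_l + q_l^*); \qquad q_l := \sum_{i \geq 0} r^{2i+l} (g^{[i]})^* g^{[i+l]} . $$
Each $q_l$ is a non-random homogeneous polynomial of degree $l$, and $\|q_l\| \leq r^l$ by Cauchy--Schwarz. For fixed $l \geq 1$, as $r \uparrow 1$, $q_l$ tends to the degree $l$ part of the vector $g^*g1 = 1$, which is $0$. Using $\|\phi^* q_l \phi\| \leq \|\phi^* q_l\|$ and (\ref{random}), we obtain
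$$ \E \, \| \phi^* g_r^* g_r \phi - I \| \leq 1 - \|g_r\|_2^2 + 6d \sum_{l \geq 1} d^{-l/2} \|q_l\| + 6 n^2 d^{\,1 - n/2} \longrightarrow 0 . $$

By dominated convergence, the mean of
$$ \|Q_r\| + \|\phi^*\theta_r\| + \sum_{k \geq 0} 2^{-k} \| \phi^* \theta_r^{*k} \theta_r^k \phi - I \| $$
tends to $0$. For each $n$, fix a $\phi$ at which this quantity is at most its mean. Then (i) holds. Finally, with $D := I - \theta_r^*\theta_r$ we have $0 \leq D \leq I$ and
$$ \| D^{1/2} \theta_r^k \phi \|^2 = \| \phi^* \theta_r^{*k}\theta_r^k \phi - \phi^* \theta_r^{*(k+1)} \theta_r^{k+1} \phi \| \longrightarrow 0, $$
which gives (ii).
\end{proof}

Note that the lemma does not assert that $Q$ itself is small. We therefore cannot simply add a multiple of $\phi$ to $\theta$ and normalize. Instead we apply an automorphism of the ball to the isometric column with entries $Q$ and $\theta - \phi Q$.

\begin{prop} \label{dense}
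For every $0<t<1$, the set $\mc G_t$ is dense in $\mc I_0$.
\end{prop}

\begin{proof}
Let $\theta \in \mc I_0$. Fix $\delta > 0$ so small that $s := \sqrt{1 - \delta^2} > t$. With $\phi$, $Q$ and $r$ as in Lemma \ref{fresh}, define
$$ \psi = \psi_n := F (I + \delta Q)^{-1}; \qquad F := s(\theta - \phi Q) + \phi(\delta + Q) . $$
Since $\phi^*(\theta - \phi Q) = 0$ and $(\theta - \phi Q)^*(\theta - \phi Q) = I - Q^*Q$,
$$ F^*F = s^2 (I - Q^*Q) + (\delta + Q)^*(\delta + Q) = (I + \delta Q)^*(I + \delta Q). $$
Hence $\psi \in \mc I_0$. Moreover $F - \theta(I + \delta Q) = (s-1)(\theta - \phi Q) + \delta \phi - \delta \theta Q$, so that
$$ \|\psi - \theta\| \leq \frac{3\delta}{1-\delta} $$
for every $n$. As $\delta$ is arbitrarily small, it suffices to show that $\psi \in \mc G_t$ for large $n$.

Put $V := \psi_r$ and $D := I - \theta_r^*\theta_r$. Then $V$ is a contraction and $V^*1 = 0$. We write $o(1)$ for operators whose norm tends to $0$ as $n \to \infty$, uniformly in $|w| \leq t$. By Lemma \ref{fresh}(i),
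\begin{equation} \label{Vapprox}
V = s\theta_r + \delta \phi + o(1).
\end{equation}

We first show that $V - w$ is bounded below, with a bound independent of $n$. Consider the contractions $Y_k := \phi^* \theta_r^{*k}$. For $k \geq 1$, Lemma \ref{fresh} gives $Y_k \theta_r = Y_{k-1}(I - D) = Y_{k-1} + o(1)$ and $Y_k \phi = Y_{k-1}\theta_r^*\phi = o(1)$. Therefore
$$ Y_0 V = \delta I + o(1), \qquad Y_k V = s Y_{k-1} + o(1) \quad (k \geq 1). $$
Fix $M$ with $(t/s)^M \leq \delta/4$. Then the following sum telescopes:
$$ \sum_{k=0}^M (w/s)^k \, Y_k (V - w) = \delta I - w (w/s)^M Y_M + o(1). $$
Consequently, with $c_0 := \delta/(2M+2)$, for all large $n$,
\begin{equation} \label{below}
\|(V-w)p\|_2 \geq c_0 \|p\|_2 ; \qquad p \in \fock, \quad |w| \leq t .
\end{equation}

Next we show that $V$ is almost isometric along the orbit of $1$. By (\ref{Vapprox}) and Lemma \ref{fresh}(i), for each fixed $k$,
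$$ I - V^*V = s^2 D + o(1), \qquad V^k = s^k \theta_r^k + \delta \sum_{i=0}^{k-1} s^i \theta_r^i \phi V^{k-1-i} + o(1). $$
We have $D\theta_r^i\phi = o(1)$ by Lemma \ref{fresh}(ii). Also $\|D^{1/2}\theta_r^k 1\|_2^2 = \|(\theta^k)_r\|_2^2 - \|(\theta^{k+1})_r\|_2^2 \to 0$. Hence $(I - V^*V)V^k 1 \to 0$ for each $k$. By dominated convergence, the vectors
$$ e_w := (1 - |w|^2)(I - V^*V)(I - \ov w V)^{-1} 1 $$
tend to $0$, uniformly in $|w| \leq t$.

Let $h_w := \mu_w(V)1$, so that $\|h_w\|_2 \leq 1$. Apply (\ref{mobius}) to the vector $(I - \ov w V)^{-1}1$. Since $V^*1 = 0$, this gives $(V-w)^*h_w = 1 - e_w$. Pairing with $p \in \fock$,
\begin{equation} \label{vacuum}
\|(V-w)p\|_2 \geq |p(0)| - \|e_w\|_2 \|p\|_2 .
\end{equation}
Add $t$ times (\ref{vacuum}) to $1-t$ times (\ref{below}). For large $n$ the result is (\ref{Gt}) for $\psi$, with $c = (1-t)c_0/2$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thmA}]
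By Proposition \ref{dense} and Baire's theorem, $\mc G := \bigcap_{k \geq 2} \mc G_{1-1/k}$ is a dense $G_\delta$ in $\mc I_0$. By Lemma \ref{test}, all M\"obius transforms of elements of $\mc G$ are Blaschke. The map $(a, \theta) \mapsto \mu_{-a}(\theta)$ is a homeomorphism from $\D \times \mc I_0$ onto the set of non-constant NC inner functions, with inverse $\psi \mapsto (\psi(0), \mu_{\psi(0)}(\psi))$. Each $\mu_w \circ \mu_{-a}$ is a unimodular multiple of some $\mu_{w'}$. So the image of $\D \times \mc G$ is the required set.
\end{proof}

\begin{cor} \label{marshall}
The closed unit ball of $\mult$ is the norm closed convex hull of the NC Blaschke functions.
\end{cor}

\begin{proof}
By a theorem of Davidson, Katsoulis and Pitts \cite[Theorem 4.5]{DKP}, the convex hull of the isometries in $\mult$ contains the open unit ball. Now apply Theorem \ref{thmA}.
\end{proof}

\section{An NC inner function with no Blaschke M\"obius transform} \label{sec:example}

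Write $x := L_1$ and $y := L_2$. Fix an integer $M \geq 2$, and put $\eta := 1/M$ and $N_j := M^{j+1}$. For $j \geq 0$ define functions of one variable by
$$ h_j(\zeta) := \frac{1-\zeta}{2} \left( \frac{1+\zeta}{2} \right)^j S(\zeta), \qquad k_j(\zeta) := \frac{1}{\sqrt{N_j}} \sum_{i=0}^{N_j - 1} \zeta^i; \qquad S(\zeta) := \exp \frac{\zeta+1}{\zeta-1} . $$
Our example is
\begin{equation} \label{theta}
\theta := \sum_{j \geq 0} v_j \, h_j(x); \qquad v_j := k_j(x) \, y \, x^j y .
\end{equation}

We use two observations about orthogonality. First, the isometries $x^i y$ have orthogonal ranges, so $g(x)y$ is $\|g\|_{H^2}$ times an isometry for every $g \in H^\infty$. Second, suppose that all monomials of the multipliers $F_0, F_1, \dots$ contain $y$ the same number of times, and that those of $F_j$ end in $y x^j y$. Then the $F_j$ have pairwise orthogonal ranges, since no monomial of one is an initial segment of a monomial of another.

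In particular, the $v_j$ are isometries with orthogonal ranges. We have $\sum_j |h_j|^2 = 1$ almost everywhere on the circle, and $\sum_j |h_j|^2 \leq 1$ in $\D$. Since $x$ is a pure isometry,
\begin{equation} \label{column}
\sum_j \|h_j(rx)\xi\|_2^2 \leq \|\xi\|_2^2 ; \qquad \xi \in \fock, \quad 0 \leq r \leq 1,
\end{equation}
with equality for $r=1$. So (\ref{theta}) converges strongly to an element of $\mc I_0$.

Set $P(i,j) := \|h_i k_j\|_{H^2}^2$. Then $h_i(x)v_j$ is $P(i,j)^{1/2}$ times an isometry. Since $\|(1-\zeta)k_j\|_{H^2}^2 = 2/N_j$,
\begin{equation} \label{markov}
\sum_i P(i,j) = 1, \qquad P(i,j) \leq \tfrac12 \eta^{j+1} .
\end{equation}
One can think of $P(i,j)$ as the probability that $\theta$ moves a vector from the range of $v_j$ to the range of $v_i$. This Markov chain escapes rapidly to large $j$, and hence to high degrees, which contribute little on a ball of radius less than one.

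\begin{lemma} \label{smallspr}
For every $0<r<1$, the spectral radius of $\theta_r$ is at most $\sqrt{2\eta}$.
\end{lemma}

\begin{proof}
Let $\beta_m(j) := \|(\theta^m v_j)_r\|^2$. For fixed $m$, the multipliers $(\theta^m v_i)_r$, $i \geq 0$, have orthogonal ranges. We have $\theta^{m+1}v_j = \sum_i (\theta^m v_i)(h_i(x)v_j)$ and $\|(h_i(x)v_j)_r\|^2 \leq r^{2j}P(i,j)$. Therefore
$$ \beta_{m+1}(j) \leq r^{2j} \sum_i P(i,j) \beta_m(i). $$
Choose $J$ with $r^{2J} \leq \eta$, and put $W(j) := \eta^j + \eta^J$. By (\ref{markov}) and $\eta \leq 1/2$,
$$ r^{2j} \sum_i P(i,j) W(i) \leq \eta^{j+1} + r^{2j}\eta^J \leq 2\eta \, W(j). $$
The last inequality uses $\eta^J \leq \eta^{j+1}$ if $j<J$, and $r^{2j} \leq \eta$ if $j \geq J$. Since $\beta_0 \leq \eta^{-J}W$, induction gives $\beta_m \leq \eta^{-J}(2\eta)^m W \leq 2\eta^{-J}(2\eta)^m$. By orthogonality and (\ref{column}),
$$ \|\theta_r^{m+1}\xi\|_2^2 \leq \sum_j \beta_m(j) \|h_j(rx)\xi\|_2^2 \leq 2\eta^{-J}(2\eta)^m \|\xi\|_2^2 , $$
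and the lemma follows.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thmB}]
Take $M$ with $\sqrt{2/M} \leq \eps$. If $\|Z\| < r < 1$, then $\theta(Z) = \theta_r(Z/r)$ has spectral radius at most $\eps$, by Lemma \ref{smallspr}. So $\mu_w(\theta)$ is singular for $|w| > \eps$.

To see that $\mu_w(\theta)$ is never Blaschke, we apply Lemma \ref{notB}. For $w=0$ take $p := 1/S(\fz_1)$. Then $p \notin \fock$, while $\theta p$ is the inner function obtained from (\ref{theta}) by omitting the factor $S$.

Now let $w \neq 0$. Put $\mc V_J := \bigoplus_{j \geq J} v_j \fock$. For fixed $i$ the multipliers $h_i(x)v_j$ have orthogonal ranges, so (\ref{markov}) gives
\begin{equation} \label{escape}
\|h_i(x)\xi\|_2^2 \leq 2^{-J-2} \|\xi\|_2^2 ; \qquad \xi \in \mc V_J .
\end{equation}
Starting from $\xi_0 := v_0 1$, define $\xi_m \in \mc V_{m^2}$ by the orthogonal decompositions
$$ \theta \xi_m = e_m + \xi_{m+1}; \qquad e_m := \sum_{i < (m+1)^2} v_i h_i(x) \xi_m . $$
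By (\ref{escape}), $\|e_m\|_2^2 \leq \epsilon_m \|\xi_m\|_2^2$, where $\epsilon_m := (m+1)^2 2^{-m^2-2} \leq 1/2$. Hence
$$ 1 \geq \|\xi_m\|_2^2 \geq \prod_{i \geq 0} (1 - \epsilon_i) > 0 . $$
Every monomial of $\xi_m$ has degree at least $m^2$ and contains $\fz_2$ exactly $2m+2$ times. So the $\xi_m$ are orthogonal, and $p := \sum_m w^{-m}\xi_m$ is a well-defined power series which is not in $\fock$. On the other hand, $\|p_r\|_2^2 \leq \sum_m |w|^{-2m} r^{2m^2} < \infty$ for $r<1$. Finally,
$$ (\theta - w)p = -w\xi_0 + \sum_{m \geq 0} w^{-m} e_m $$
belongs to $\fock$, because $\sum_m |w|^{-m}\epsilon_m^{1/2} < \infty$.
\end{proof}

\section{Deformation of multipliers at boundary points} \label{sec:deform}

\subsection{Cycles and peak functions}

Let $\om = i_m \cdots i_1$ be a non-empty word. Let $e_0, \dots, e_{m-1}$ be the standard basis of $\C^m$, and put $e_m := e_0$. The \emph{cycle} of $\om$ is the tuple $Z = Z[\om]$ given by
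$$ Z_j e_{k-1} := \delta_{j, i_k} e_k ; \qquad 1 \leq k \leq m . $$
Thus the $e_k$ are the vertices of a directed cycle whose edges are labelled by the letters of $\om$, and $\sum Z_jZ_j^* = I$. These are the points that underlie the ring-type atomic representations of \cite{DP}.

For $0 \leq k < m$ write $\om = b_k a_k$ with $|a_k| = k$, and consider the infinite word $\om_k := a_k \om \om \cdots$. Call $\om$ \emph{primitive} if it is not a power of a shorter word. In that case the $m$ words $\om_k$ are distinct. It follows that for any word $\alpha$,
\begin{equation} \label{cycle}
\ip{e_i}{Z^\alpha e_j} = \begin{cases} 1 & \text{if } \alpha \om_j = \om_i, \\ 0 & \text{otherwise,} \end{cases}
\end{equation}
and that $\alpha \om_0 = \om_0$ only if $\alpha$ is a power of $\om$. In particular $Z^\om = e_0e_0^*$ and $Z^{a_i \om b_j} = e_ie_j^*$.

\begin{lemma} \label{peak}
There are functions $\tau_n$ in the classical disk algebra such that $\tau_n(0) = 0$, $\tau_n(1) = 1$ and $\sup_{\D} |(1-\zeta)\tau_n(\zeta)| \leq 1/n$, and such that $\tau_n(T)$ is within $2/n$ of a positive contraction for every contraction $T$.
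\end{lemma}

\begin{proof}
Let $\chi_n$ map $\D$ conformally onto the rectangle $-1/n < \mathrm{Re}\, \la < 1$, $|\mathrm{Im}\, \la| < 1/n$, with $\chi_n(0) = 0$ and $\chi_n(1) = 1$. Put $\tau_n(\zeta) := \chi_n\big(\zeta (\frac{1+\zeta}{2})^k\big)$. The first three conditions hold if $k$ is large. Since $T$ has a unitary dilation, the numerical range of $\tau_n(T)$ lies in the closed rectangle. So $\tau_n(T)$ is within $2/n$ of the positive part of $\mathrm{Re}\, \tau_n(T)$.
\end{proof}

Let $\mathfrak B$ be the $C^*$-algebra of bounded sequences of operators on $\fock$, modulo those tending to $0$ in norm. Let $\mathfrak A \subset \mathfrak B$ be the closed subalgebra of classes of sequences in $\A$. We identify an operator with the corresponding constant sequence. The only self-adjoint elements of $\A$ are scalars, but the next result shows that $\mathfrak A$ contains non-commutative $C^*$-algebras. Identity (\ref{excise}) below is a matrix form of the excision of pure states \cite{AAP}, carried out with analytic functions. Peaking at finite-dimensional boundary points of the row ball was studied by Martin and Shamovich \cite{MS}.

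\begin{prop} \label{cone}
Let $\om$ be a primitive word of length $m$, and let $Z = Z[\om]$. There is a $*$-homomorphism $\Psi : C_0((0,1], \C^{m \times m}) \to \mathfrak B$, with range in $\mathfrak A$, such that
\begin{equation} \label{excise}
\Psi(X) \, g \, \Psi(Y) = \Psi(X g(Z) Y); \qquad g \in \A .
\end{equation}
If a sequence $(g_n)$ in $\A$ represents $\Psi(X)$, then $g_n(Z) \to X(1)$, and $\|(g_n)_r\| \to 0$ for each $r<1$.
\end{prop}

\begin{proof}
Let $u := L^\om$ and $s_i := L^{a_i}$. Let $\tau \in \mathfrak A$ be the class of $(\tau_n(u))$. By Lemma \ref{peak}, $\tau$ is a positive contraction and $u\tau = \tau$. Taking adjoints, $\tau u^* = \tau$. Hence
\begin{equation} \label{flip}
\tau L^{b_i} = \tau u^* L^{b_i} = \tau s_i^* .
\end{equation}
We claim that
\begin{equation} \label{entries}
\tau s_i^* g s_j \tau = \ip{e_i}{g(Z)e_j} \, \tau^2; \qquad g \in \A .
\end{equation}
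It suffices to treat $g = L^\alpha$. For every $N$, the left side equals $\tau (s_iu^N)^* L^\alpha s_j u^N \tau$. If $\alpha\om_j \neq \om_i$, then for large $N$ neither of the words $a_i\om^N$, $\alpha a_j \om^N$ is an initial segment of the other, and this expression is $0$. If $\alpha\om_j = \om_i$, then $b_i \alpha a_j \om_0 = \om_0$, so $b_i\alpha a_j$ is a power of $\om$. By (\ref{flip}) the left side is then $\tau L^{b_i\alpha a_j}\tau = \tau^2$. Comparison with (\ref{cycle}) proves the claim.

Define
$$ \Psi(X) := \sum_{i,j} s_i X_{ij}(\tau) s_j^* = \sum_{i,j} L^{a_i} X_{ij}(\tau) L^{b_j} . $$
Each $X_{ij}$ is a uniform limit of polynomials without constant term. So the two sums agree by (\ref{flip}), the second one lies in $\mathfrak A$, and (\ref{excise}) follows from (\ref{entries}). The first sum shows that $\Psi$ preserves adjoints, and (\ref{excise}) with $g=1$ shows that it is multiplicative. In particular $\Psi$ is contractive.

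Finally, $\tau_n(Z^\om) = e_0e_0^*$, and $\|\tau_n(r^m u)\| \to 0$ for $r<1$. This proves the last assertion when $X$ is a polynomial, and the general case follows by approximation.
\end{proof}

\subsection{Moving a boundary value along a path}

\begin{defn}
A matrix $T$ is a \emph{boundary block} of $f \in \A$ if it is unitarily equivalent to an orthogonal direct summand of $f(Z[\om])$ for some primitive word $\om$.
\end{defn}

We write $T^{(l)}$ for the direct sum of $l$ copies of $T$. It is essential that the estimates below do not depend on $l$.

\begin{thm} \label{deform}
Let $T$ be a boundary block of $f \in \A$, and let $l \geq 1$ and $\gamma > 0$. Let $(T_t)_{0 \leq t \leq 1}$ be a continuous path of matrices such that $T_0$ is unitarily equivalent to $T^{(l)}$ and $\|T_t - T_0\| \leq \gamma$. Put
$$ k(\la) := \min \Big\{ \kappa(\la, f), \ \min_t \kappa(\la, T_t) \Big\} . $$
Then for every $\eta > 0$ and $r<1$ there is a $g \in \A$ which has $T_1$ as a boundary block and satisfies
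\begin{equation} \label{three}
\|g - f\| \leq \gamma + \eta, \qquad \|g_r - f_r\| \leq \eta, \qquad \kappa(\la, g) \geq \frac{k(\la)^3}{(k(\la) + \gamma)^2} - \eta \quad (\la \in \C).
\end{equation}
\end{thm}

\begin{proof}
Suppose first that $T_0 = f(Z)$, where $Z = Z[\om]$ and $\om$ is primitive. Put $G(t) := T_t - T_0$, and let $(g_n)$ be a sequence in $\A$ representing $\Psi(G)$. Then $g_n(Z) \to G(1)$. After adding to $g_n$ a linear combination of the $L^{a_i\om b_j}$ with coefficients tending to $0$, we may assume that $g_n(Z) = G(1)$. For large $n$, the function $g := f + g_n$ satisfies $g(Z) = T_1$ and the first two inequalities in (\ref{three}).

Fix $\la$ with $k := k(\la) > 0$. Let $\rho := (\la - f)^{-1} \in \A$, so that $\rho(Z) = (\la - T_0)^{-1}$, and let
$$ H(t) := G(t) + G(t)(\la - T_t)^{-1}G(t). $$
The resolvent identity gives $H = G + G\rho(Z)H = G + H\rho(Z)G$. By (\ref{excise}),
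$$ \big( \la - f - \Psi(G) \big)\big( \rho + \rho\Psi(H)\rho \big) = I + \Psi\big( H - G - G\rho(Z)H \big)\rho = I, $$
and similarly in the other order. So $\la - f - \Psi(G)$ is invertible in $\mathfrak B$, and its inverse has norm at most
$$ \frac1k + \frac{1}{k^2}\Big( \gamma + \frac{\gamma^2}{k} \Big) \leq \frac{(k+\gamma)^2}{k^3} . $$
Therefore $\liminf_n \kappa(\la, f + g_n) \geq k^3/(k+\gamma)^2$. This also holds trivially when $k(\la) = 0$. The functions $\kappa(\cdot, f+g_n)$ are $1$-Lipschitz, so for large $n$ the third inequality in (\ref{three}) holds on the compact set where $k \leq 2\gamma$. Where $k \geq 2\gamma$ it follows from the first inequality, since there $k - \gamma \geq k^3/(k+\gamma)^2$.

We reduce the general case to this one by passing to a longer cycle, much as in Berg's approximation by weighted shifts \cite{Berg}. Let $T$ be a summand of $f(Z)$, where $Z = Z[\om]$ and $|\om| = m$. For $n \geq 1$ let $\om'$ be the word $\om^{nl}$, followed by the letter $2$ and then by $nlm+2$ copies of the letter $1$. Its final run of $1$'s fills more than half of it, but not all of it, so $\om'$ is primitive. Put $Z' := Z[\om']$.

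The cycle of $\om'$ contains $l$ disjoint stretches of $nm$ consecutive vertices, each of which winds $n$ times around the cycle of $\om$, with matching labels. Define an isometry $W$ on $(\C^m)^{(l)}$ by sending $e_i$, in a given copy of $\C^m$, to $n^{-1/2}$ times the sum of the $n$ vertices that lie over $e_i$ in the corresponding stretch. Only the ends of the stretches contribute to
$$ Z'_j W - W Z_j^{(l)} \qquad \text{and} \qquad (Z_j')^* W - W (Z_j^{(l)})^* , $$
so these have norm $O(\sqrt{l/n})$. Approximating $f$ by polynomials, we see that $f(Z')W - Wf(Z)^{(l)}$ and $f(Z')^*W - W(f(Z)^{(l)})^*$ tend to $0$ as $n \to \infty$. Now restrict $W$ to the reducing subspace on which $f(Z)^{(l)}$ acts as $T^{(l)}$. It follows that, in a suitable orthonormal basis,
$$ \delta_n := \| f(Z') - T_0 \oplus C_n \| \longrightarrow 0 $$
for some matrices $C_n$.

Consider the path that runs along the segment from $f(Z')$ to $T_0 \oplus C_n$ and then follows $T_t \oplus C_n$. It stays within $\gamma + \delta_n$ of $f(Z')$. By (\ref{kappa}), $\kappa(\la, \cdot) \geq k(\la) - \delta_n$ at each of its points. Apply the first case to this path, with $\eta/2$ in place of $\eta$. The function $(k,\gamma) \mapsto k^3/(k+\gamma)^2$ is Lipschitz on the positive quadrant and increasing in $k$, so (\ref{three}) follows when $n$ is large.
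\end{proof}

\section{Spectra of multipliers} \label{sec:spectra}

We begin with the necessary condition in Theorem \ref{thmC}.

\begin{lemma} \label{domain}
If $f \in \mult$ is non-constant, then $\Omega(f)$ is a connected open subset of $\C$, contained in $\sigma(f)$.
\end{lemma}

\begin{proof}
We may assume that $f(0) = 0$. The inclusion holds because $(\la - f)^{-1} \in \mult$ for $\la \notin \sigma(f)$. Each eigenvalue of $f(Z)$ is joined to $0$ by a continuous path of eigenvalues of $f(tZ)$, $0 \leq t \leq 1$. So $\Omega(f)$ is connected.

Let $Z \in \B^d_\N$ have size $n$. For $\zeta$ in the disk $|\zeta| \, \|Z\| < 1$, write
$$ \det(\la - f(\zeta Z)) = \la^j P(\la, \zeta), $$
with $P$ analytic and $j$ maximal. Then $P(\la, 0) = \la^{n-j}$, and $P(\la, \cdot)$ does not vanish identically for any $\la$. By Hurwitz's theorem, the set of $\la$ for which $P(\la, \cdot)$ has a zero is open. This set lies in $\Omega(f)$ and contains the non-zero eigenvalues of $f(Z)$. If $f(Z)$ is not nilpotent, then $j<n$ and it also contains $0$.

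It remains to find one value of $f$ that is not nilpotent. Let $\om$ be a word of minimal length $m$ with $\hat f_\om \neq 0$, and let $Z = Z[\om]$. Then $f^{[m]}(Z)e_0 = \hat f_\om e_0$. Hence $f(tZ) = t^m(f^{[m]}(Z) + O(t))$ is not nilpotent for small $t>0$.
\end{proof}

\subsection{Nilpotent models of a continuum}

Fix a non-empty connected open set $U$ and a connected compact set $K \supset U$. After a translation we may assume that $0 \in U$.

\begin{defn}
An \emph{$\eps$-model} is a nilpotent matrix $A$ such that $\|A - N\| \leq \eps$ for some normal matrix $N$ whose spectrum is within Hausdorff distance $\eps$ of $K$.
\end{defn}

The existence of such matrices for every $\eps$ is known, see \cite{Kahan,Herrero}. We need to pass from a given model to a better one along a short path. For this we use a rotation argument of the kind found in Voiculescu's work on quasidiagonality \cite{Voi}.

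\begin{lemma} \label{models}
Let $A$ be an $\eps$-model, let $0 < \eps' \leq \eps$, and let $z \in U$. There are an integer $l$ and a continuous path of matrices $(T_t)_{0 \leq t \leq 1}$ such that:
\begin{enumerate}
\item[(i)] $T_0$ is unitarily equivalent to $(A \oplus 0)^{(l)}$;
\item[(ii)] $\|T_t - T_0\| \leq 8\eps$ and $\sigma(T_t) \subset U$ for all $t$;
\item[(iii)] $T_1$ has a direct summand unitarily equivalent to $A' \oplus 0 \oplus z$, where $A'$ is an $\eps'$-model.
\end{enumerate}
Here $0$ and $z$ denote $1 \times 1$ blocks.
\end{lemma}

\begin{proof}
Apply the function $\tau_n$ of Lemma \ref{peak} to a nilpotent Jordan block, so large that the resulting matrix $J$ has norm at least $1 - 1/n$. Then $J$ is nilpotent, and $\|J - H\| \leq 2/n$ for a positive contraction $H$. Consider the union of the closed disks of radius $2/n$ about the eigenvalues of $H$. By continuity of eigenvalues along the segment from $H$ to $J$, each component of this union contains an eigenvalue of $J$. So the union is connected and contains $0$. Since $\|H\| \geq 1 - 3/n$, it follows that $\sigma(H) \to [0,1]$ in the Hausdorff metric as $n \to \infty$.

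The open $\eps'/2$-neighbourhood of $K$ is path connected. Choose a path in it that starts at $0$ and passes through a finite $\eps'/2$-net of $K$. By Weierstrass' theorem there is a polynomial $q$ with $q(0) = 0$ such that the Hausdorff distance from $q([0,1])$ to $K$ is less than $\eps'$. Choose also a path $z_t$ in $U$ from $0$ to $z$, and put
$$ B_t := q(tJ) \oplus 0 \oplus z_t, \qquad D_t := q(tH) \oplus 0 \oplus z_t . $$
Fix $n$ so large that $\|B_t - D_t\| \leq \eps'$ for all $t$ and that $A' := q(J)$ is an $\eps'$-model. We have $B_0 = D_0 = 0$ and $\sigma(B_t) \subset U$. Let $N$ be a normal matrix associated to $A$ as in the definition. The $D_t$ are normal, and their eigenvalues lie within $2\eps$ of $\sigma(N)$.

Choose $0 = t_0 < \cdots < t_p = 1$ so that $D_t$ varies by at most $\eps$ on each $[t_{j-1}, t_j]$. Let $b$ be the size of $B_t$, and let $l := pb$. Then $(A \oplus 0)^{(l)}$ is unitarily equivalent to $B_0 \oplus \tilde A$, where $\tilde A := A^{(l)} \oplus 0^{(l-b)}$ is nilpotent. Every eigenvalue of $N^{(l)}$ has multiplicity at least $pb$. So, in a suitable orthonormal basis,
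$$ \| \tilde A - D_{t_1} \oplus \cdots \oplus D_{t_p} \oplus N' \| \leq 3\eps $$
for some normal $N'$. Put
$$ Y_t := B_t \oplus \tilde A, \qquad Y_t' := D_t \oplus D_{t_1} \oplus \cdots \oplus D_{t_p} \oplus N' , $$
so that $\|Y_t - Y_t'\| \leq 3\eps$. Number the first $p+1$ blocks of $Y'_t$ by $0, \dots, p$.

Define unitaries $W_t$, with $W_0 = I$, as follows. On $[t_{j-1}, t_j]$, the unitary $W_t W_{t_{j-1}}^*$ acts only on blocks $j-1$ and $j$, where it runs from the identity to the flip through unitaries in $\C^{2 \times 2} \otimes I_b$. For $t$ in this interval, $W_tY_t'W_t^*$ has $D_{t_{i+1}}$ in each block $i < j-1$, and $D_{t_i}$ in each block $i>j$. In blocks $j-1$ and $j$ it has a conjugate of $D_t \oplus D_{t_j}$. The conjugating unitary commutes with $D_{t_j} \oplus D_{t_j}$, so this conjugate is within $\eps$ of $D_{t_j} \oplus D_{t_j}$. Hence $\|W_tY_t'W_t^* - Y_0'\| \leq 2\eps$ for all $t$. The path $T_t := W_tY_tW_t^*$ now has properties (i)--(iii).
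\end{proof}

\subsection{Prescribing the spectrum and the finite spectrum}

We construct $f$ as a limit of functions whose spectra lie in $U$, but whose resolvents grow on $K$. The order of the choices matters. The resolvent of the next function, away from $K$, is bounded \emph{before} the accuracy of the next model is chosen. That accuracy then controls the size of all later perturbations.

\begin{proof}[Proof of Theorem \ref{thmC}]
Clearly (ii) implies (i). By Lemma \ref{domain} and the connectedness of $\sigma(f)$ \cite[Corollary 1.8]{DP}, (i) implies (iii). Assume (iii), with $0 \in U$, and let $(z_n)_{n \geq 0}$ be a dense sequence in $U$ with $z_0 = 0$.

We construct numbers $\eps_n > 0$, $\eps_n$-models $A_n$ and functions $f_n \in \A$ such that
\begin{equation} \label{induct}
\sigma(f_n) \subset U, \quad \text{and} \quad A_n \oplus 0 \oplus z_n \ \text{is a boundary block of } f_n .
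\end{equation}
To start, take $f_0 := 0$, $A_0 := 0$ and $\eps_0 := \max_{\la \in K} |\la|$. Suppose that (\ref{induct}) holds at stage $n$, and let $X_n$ be a cycle at which the boundary block occurs. We make the following choices, omitting conditions that involve the index $n-1$ when $n=0$.

First choose $r_n \in (0,1)$, with $r_n \geq \max\{r_{n-1}, 1 - 2^{-n}\}$, so that $\dist(z_n, \sigma(f_n(r_nX_n))) < 2^{-n}$. By (\ref{kappa}), $\sigma((f_n)_{r_n}) \subset U$. The spectrum is upper semi-continuous, and is continuous on matrices. So there is an $\eta_n \in (0, \eta_{n-1}/2]$ such that, for $g \in \A$,
\begin{equation} \label{protect}
\|(g - f_n)_{r_n}\| \leq 2\eta_n \quad \Longrightarrow \quad \sigma(g_{r_n}) \subset U \ \text{ and } \ \dist(z_n, \sigma(g(r_nX_n))) < 2^{-n} .
\end{equation}
Next define the positive numbers
$$ k_n := \min\Big\{ \eps_n, \ \inf_{\la \notin U} \kappa(\la, f_n) \Big\}, \qquad c_n := \frac{k_n^3}{2(k_n + 8\eps_n)^2}, \qquad \eps_{n+1} := \min\Big\{ \frac{\eps_n}{2}, \frac{c_n}{36} \Big\} . $$
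Apply Lemma \ref{models} to $A_n$, with $\eps = \eps_n$, $\eps' = \eps_{n+1}$ and $z = z_{n+1}$. This gives a path $(T_t)$ and an $\eps_{n+1}$-model $A_{n+1}$.

Let $k(\la)$ be the function attached to $f_n$ and this path in Theorem \ref{deform}. It is continuous, is positive off $U$, and tends to infinity with $\la$. So it has a positive lower bound on $\C \setminus U$. Moreover, $T_0$ is within $\eps_n$ of a normal matrix whose eigenvalues are within $\eps_n$ of $K$. Thus $\kappa(\la, T_t) \geq \dist(\la, K) - 10\eps_n$, and so $k \geq k_n$ on the set
$$ \Gamma_n := \{ \la \in \C : \dist(\la, K) \geq 11\eps_n \} . $$
Apply Theorem \ref{deform} with $T = A_n \oplus 0$, $\gamma = 8\eps_n$, $r = r_n$ and $\eta$ sufficiently small. We obtain an $f_{n+1} \in \A$ which satisfies (\ref{induct}) at stage $n+1$, together with
$$ \|f_{n+1} - f_n\| \leq 9\eps_n, \qquad \|(f_{n+1} - f_n)_{r_n}\| \leq \eta_n, \qquad \kappa(\cdot, f_{n+1}) \geq c_n \ \text{ on } \Gamma_n . $$
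This completes the induction.

The sequence $(f_n)$ converges to some $f \in \A$, with $\|f - f_n\| \leq 18\eps_n$. If $\la \in K$, then by (\ref{kappa}) and (\ref{induct}),
$$ \kappa(\la, f_n) \leq \kappa(\la, A_n) \leq 2\eps_n \longrightarrow 0, $$
so $\la \in \sigma(f)$. If $\la \notin K$, then $\la \in \Gamma_n$ for some $n$, and $\kappa(\la, f) \geq c_n - 18\eps_{n+1} > 0$. Hence $\sigma(f) = K$. In particular $f$ is not constant.

Since $\|g_r\|$ increases with $r$, we have $\|(f - f_n)_{r_n}\| \leq \sum_{j \geq n} \eta_j \leq 2\eta_n$. So the conclusions of (\ref{protect}) hold for $g = f$ and every $n$. Any $Z \in \B^d_{\aleph_0}$ has $\|Z\| \leq r_n$ for some $n$, and then $\sigma(f(Z)) \subseteq \sigma(f_{r_n}) \subset U$ by (\ref{kappa}). This proves the last assertion of the theorem, and shows that $\fs(f) \subseteq \ov U$. On the other hand, $\dist(z_n, \Omega(f)) < 2^{-n}$, and every tail of $(z_n)$ is dense in $U$. Therefore $\fs(f) = \ov U = E$.
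\end{proof}

\begin{cor} \label{discont}
Let $K$ be a connected compact set, and let $U \subset K$ be an open disk. There is a norm convergent sequence of NC polynomials, each with spectrum in $U$, whose limit has spectrum $K$. In particular, neither the spectrum nor the spectral radius is continuous on $\A$.
\end{cor}

\begin{proof}
Take $f \in \A$ as in the last assertion of Theorem \ref{thmC}. Then $f_r \to f$ in norm, and $\sigma(f_r) \subset U$ for $r<1$. By upper semi-continuity, every polynomial sufficiently close to $f_r$ also has its spectrum in $U$.
\end{proof}

\begin{eg}
Take $0 < \eps < 1$, $U = \eps\D$ and $K = \eps\ov{\D} \cup [0,1]$. We obtain an $f$ in the NC disk algebra whose value at every strict row contraction, of finite or infinite size, has spectral radius less than $\eps$. Its spectrum as a multiplier is the disk of radius $\eps$ with a segment attached, and its spectral radius is $1$. In one variable this set is not the spectrum of any multiplier, since it is not the closure of its interior.
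\end{eg}

\begin{thebibliography}{99}

\bibitem{AAP} C.~A. Akemann, J.~Anderson, and G.~K. Pedersen. Excising states of $C^*$-algebras. \emph{Canad. J. Math.}, 38:1239--1260, 1986.

\bibitem{AP} A.~Arias and G.~Popescu. Factorization and reflexivity on Fock spaces. \emph{Integral Equations Operator Theory}, 23:268--286, 1995.

\bibitem{AMS} M.~L. Augat, R.~T.~W. Martin, and E.~Shamovich. Rings of non-commutative functions and their fields of fractions. arXiv:2509.21270, 2025.

\bibitem{Berg} I.~D. Berg. On approximation of normal operators by weighted shifts. \emph{Michigan Math. J.}, 21:377--383, 1974.

\bibitem{DKP} K.~R. Davidson, E.~Katsoulis, and D.~R. Pitts. The structure of free semigroup algebras. \emph{J. Reine Angew. Math.}, 533:99--125, 2001.

\bibitem{DP} K.~R. Davidson and D.~R. Pitts. Invariant subspaces and hyper-reflexivity for free semigroup algebras. \emph{Proc. London Math. Soc.}, 78:401--430, 1999.

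\bibitem{Frostman} O.~Frostman. Potentiel d'\'equilibre et capacit\'e des ensembles avec quelques applications \`a la th\'eorie des fonctions. \emph{Medd. Lunds Univ. Mat. Sem.}, 3:1--118, 1935.

\bibitem{Garnett} J.~B. Garnett. \emph{Bounded analytic functions}. Academic Press, New York, 1981.

\bibitem{Herrero} D.~A. Herrero. Normal limits of nilpotent operators. \emph{Indiana Univ. Math. J.}, 23:1097--1108, 1974.

\bibitem{NC-BSO} M.~T. Jury, R.~T.~W. Martin, and E.~Shamovich. Blaschke--singular--outer factorization of free non-commutative functions. \emph{Adv. Math.}, 384:107720, 2021. arXiv:2001.04496.

\bibitem{NC-rat} M.~T. Jury, R.~T.~W. Martin, and E.~Shamovich. Non-commutative rational functions in the full Fock space. \emph{Trans. Amer. Math. Soc.}, 374:6727--6749, 2021. arXiv:2010.06585.

\bibitem{Kahan} W.~Kahan. Every $n \times n$ matrix $Z$ with real spectrum satisfies $\|Z - Z^*\| \leq \|Z + Z^*\|(\log_2 n + 0.038)$. \emph{Proc. Amer. Math. Soc.}, 39:235--241, 1973.

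\bibitem{Marshall} D.~E. Marshall. Blaschke products generate $H^\infty$. \emph{Bull. Amer. Math. Soc.}, 82:494--496, 1976.

\bibitem{MS} R.~T.~W. Martin and E.~Shamovich. Rational Cuntz states peak on the free disk algebra. arXiv preprint, 2023.

\bibitem{Miyagawa} A.~Miyagawa. The spectra of polynomials in free (semi)circular operators. arXiv:2603.19528, 2026.

\bibitem{Pop-vN} G.~Popescu. Von Neumann inequality for $(B(\mathcal H)^n)_1$. \emph{Math. Scand.}, 68:292--304, 1991.

\bibitem{Pop-multi} G.~Popescu. Multi-analytic operators on Fock spaces. \emph{Math. Ann.}, 303:31--46, 1995.

\bibitem{Pop-holo} G.~Popescu. Free holomorphic functions on the unit ball of $B(\mathcal H)^n$. \emph{J. Funct. Anal.}, 241:268--333, 2006.

\bibitem{ST} J.~Sampat and M.~Tornes. Cyclicity of stable matrix free polynomials over non-commutative operator unit balls. arXiv:2603.22129, 2026.

\bibitem{SSS} M.~Scherer, O.~Shalit, and E.~Shamovich. On the spectral radius of operator tuples. arXiv:2605.09354, 2026.

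\bibitem{Voi} D.~Voiculescu. A note on quasi-diagonal $C^*$-algebras and homotopy. \emph{Duke Math. J.}, 62:267--271, 1991.

\end{thebibliography}

\end{document}
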